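\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Integrality of Hauptmoduls and a Szeg\H{o} type theorem for automorphic products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F03; 11F06; 11F22; 11F30}
\keywords{Hauptmodul; integrality; product exponents; Fuchsian group; almost periodic sequence}

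\begin{abstract}
We prove Carnahan's conjecture that a Hauptmodul for a congruence group has algebraic integer Fourier coefficients once its residue and constant term are integral. The result holds at every cusp and extends to every genus. We then consider nowhere vanishing automorphic forms of real weight for an arbitrary lattice in $\SL_2(\R)$ with a cusp, and prove that their product exponents are periodic whenever they approach a uniformly discrete set of complex numbers.
\end{abstract}
\maketitle

\section{Introduction}

Monstrous moonshine, conjectured by Conway and Norton \cite{CN} and proved by Borcherds \cite{B}, identifies the coefficients of certain Hauptmoduls with character values of the Monster. These coefficients are therefore integers. Integrality is also a hypothesis in the theorems of Cummins and Gannon \cite{CG} and of Carnahan \cite{C}, which recognize a Hauptmodul from the functional equations that it satisfies. It is natural to ask whether this hypothesis excludes any Hauptmodul.

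Following \cite{C}, a \emph{holomorphic congruence genus zero function} is a holomorphic function on the upper half plane $\HH$ that generates the function field of a Fuchsian group containing some $\Gamma(N)$. On the compactified quotient it has a single pole, which is simple and lies at a cusp. So for some $\gamma\in\SL_2(\Z)$ and some rational $w>0$,
\begin{equation}\label{pole}
f(\gamma\tau)=\alpha q^{-1/w}+\beta+O(q^{1/w}),\qquad \alpha\neq0,
\end{equation}
where $q=e(\tau)$ and $e(z)=\exp(2\pi iz)$. We call $\alpha$ the residue and $\beta$ the constant term of the pole. The following appears in the introduction of \cite{C}.

\begin{Conjecture}[Carnahan]\label{conj}
If the residue and the constant term of the pole of a holomorphic congruence genus zero function are algebraic integers, then so are all of its Fourier coefficients.
\end{Conjecture}

As noted in \cite{C}, a theorem of Shimura shows that the denominators are bounded. The question is whether there are any, in particular at the primes dividing the level. Our first result answers it with no assumption on the genus.

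\begin{Theorem}\label{A}
Let $f$ be a modular function for $\Gamma(N)$ that is holomorphic on $\HH$. Suppose that
\begin{enumerate}
\item for every $\gamma\in\SL_2(\Z)$, the coefficients of the negative powers of $q$ in $f(\gamma\tau)$ are algebraic integers;
\item for at least one $\gamma\in\SL_2(\Z)$, the constant term of $f(\gamma\tau)$ is an algebraic integer.
\end{enumerate}
Then all coefficients of all the $f(\gamma\tau)$ are algebraic integers, and $f$ is integral over $\Z[j]$.
\end{Theorem}

\begin{Corollary}\label{haupt}
Conjecture~\ref{conj} is true. Under its hypothesis, the coefficients of $f$ at every cusp and the values of $f$ at all CM points are algebraic integers. If $\alpha=1$ and $\beta=0$, the coefficients are cyclotomic integers.
\end{Corollary}

\begin{Example}
The congruence hypothesis cannot be dropped. Let $\lambda$ be Legendre's modular function. Then
$$
(16/\lambda)^{1/3}=q^{-1/6}+\tfrac83q^{1/3}+\cdots
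$$
is a Hauptmodul for a subgroup of index three in $\Gamma(2)$, with $\alpha=1$ and $\beta=0$.
\end{Example}

\begin{Remark}
The classical criterion for integrality over $\Z[j]$ asks for all coefficients at all cusps to be integral \cite[Ch.~2]{KL}. Theorem~\ref{A} asks for finitely many. Its proof is a $q$-series version of the connectedness of the fibres of a modular curve over $\Z[\zeta_N]$. For earlier results on the integrality of CM values of moonshine Hauptmoduls, see Chen and Yui \cite{CY} and Tomiyama \cite{T}.
\end{Remark}

A series in $1+q\Z[[q]]$ is the same thing as a product $\prod(1-q^n)^{a(n)}$ with integer exponents. Our second result shows that, for a nowhere vanishing automorphic form, the mere discreteness of the exponents already determines their shape. Write $\tau=\xi+iy$.

\begin{Definition}\label{unit}
Let $\Gamma\subset\SL_2(\R)$ be a lattice containing $-1$ and the translation $\tau\mapsto\tau+1$. An \emph{automorphic unit} of weight $k\in\R$ for $\Gamma$ is a nowhere vanishing holomorphic function $F$ on $\HH$ such that
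$$
U_F(\tau)=\log\bigl(y^{k/2}|F(\tau)|\bigr)
$$
is $\Gamma$-invariant and, for every $\sigma\in\SL_2(\R)$ taking $\infty$ to a cusp, there is $r\in\R$ with
$$
U_F(\sigma\tau)=-ry+\tfrac k2\log y+O(1)\qquad(y\to\infty).
$$
\end{Definition}

This covers every nowhere vanishing form with a unitary multiplier system and finite order at the cusps. Products and real powers of automorphic units are automorphic units. Since $|F|$ has period $1$, there is $h_0\in\R$ such that $\log F-2\pi ih_0\tau$ is a function of $q$. Its real part is $O(y)$, so it is holomorphic at $q=0$. Hence there are unique complex numbers $a(n)$, the \emph{exponents} of $F$, with
\begin{equation}\label{prod}
F(\tau)=C_F\,q^{h_0}\prod_{n=1}^\infty(1-q^n)^{a(n)}.
\end{equation}
A nonempty set $S\subset\C$ is \emph{uniformly discrete} if the distances between its distinct points have a positive lower bound.

\begin{Theorem}\label{Bthm}
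Let $F$ be a nonconstant automorphic unit for $\Gamma$, and let $S\subset\C$ be uniformly discrete. Suppose that for every $\varepsilon>0$ the set of $n$ with $\operatorname{dist}(a(n),S)>\varepsilon$ has density zero. Then $\Gamma$ is commensurable with $\SL_2(\Z)$, and there are an integer $N\geq1$ and an even function $a_0:\Z/N\Z\to\R$ such that $a(n)=a_0(n)$ for every $n\geq1$.
\end{Theorem}

Szeg\H{o} \cite{Sz} proved that a power series with finitely many distinct coefficients has eventually periodic coefficients if it continues across an arc of the unit circle. Theorem~\ref{Bthm} gives a multiplicative counterpart. For $0<i<N$ let
$$
E_{N,i}(\tau)=q^{\frac{i^2}{2N}-\frac i2+\frac N{12}}\prod_{\substack{n\geq1\\ n\equiv i\ (N)}}(1-q^n)\prod_{\substack{n\geq1\\ n\equiv -i\ (N)}}(1-q^n)
$$
be the generalized eta function, and let $\eta$ be Dedekind's eta function.

\begin{Corollary}\label{szego}
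The exponents of an automorphic unit $F$ take finitely many values if and only if, for some $N$, the function $F$ is a constant times a product of real powers of $\eta(N\tau)$ and the $E_{N,i}(\tau)$.
\end{Corollary}

\begin{Example}
Suppose that $\Gamma$ has genus zero and that $f$ is a Hauptmodul with its pole at $\infty$. Let $\nu_P$ be the order of an elliptic point $P$, put $\nu_P=\infty$ at a cusp, and let $m\geq1$ be divisible by all finite $\nu_P$. Then
$$
f'(\tau)^m\prod_{P\neq\infty}\bigl(f(\tau)-f(P)\bigr)^{-m(1-1/\nu_P)},
$$
where $P$ runs over the elliptic points and cusps of the quotient, is an automorphic unit of weight $2m$. For triangle groups this is the discriminant form of \cite{DGMS}, up to a constant. If $\Gamma$ is not arithmetic, its exponents do not approach any uniformly discrete set, even along a set of density one.
\end{Example}

\begin{Remark}
Kohnen \cite{K} bounded the exponents of nowhere vanishing forms on finite index subgroups of $\SL_2(\Z)$. For congruence groups, Folsom \cite{F} gave an exact formula for the exponents of modular units, and Eholzer and Skoruppa \cite{ES} studied units with integer coefficients by means of Siegel functions. The theorem of Calegari, Dimitrov and Tang \cite{CDT} reduces integer weight forms with integer coefficients on finite index subgroups of $\SL_2(\Z)$ to the congruence case. In Theorem~\ref{Bthm} the lattice is arbitrary, the weight and the set $S$ may be transcendental, and no exponent is assumed to lie in $S$. The proof does not use \cite{CDT}.
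\end{Remark}

Part~1 treats integrality. Section~2 recalls what we need about level $N$, and Section~3 proves Theorem~\ref{A} and Corollary~\ref{haupt}. Part~2 treats exponents and is independent of Part~1. Section~4 reviews horodiscs and almost periodic sequences. In Section~5 we show that the coefficients of $\log F$ are almost periodic with the cusps as frequencies, and that a small difference between two cusps is seldom repeated. Section~6 deduces Theorem~\ref{Bthm} and Corollary~\ref{szego}.

\part{Integrality of Hauptmoduls}

\section{Review of Modular Functions of Level $N$}

Let $\zeta_N=e(1/N)$. Let $R_N$ be the ring of modular functions for $\Gamma(N)$ that are holomorphic on $\HH$ and have Fourier coefficients in $\Q(\zeta_N)$. This ring is stable under $\SL_2(\Z)$ \cite[Theorem~6.6 and Proposition~6.9]{Sh}. The cusp forms for $\Gamma(N)$ of a given weight at least $2$ have a basis with integer coefficients \cite[Theorem~3.52]{Sh}. Multiplying by powers of $\eta^{24}$, we obtain two consequences. The complex span of $R_N$ contains every modular function for $\Gamma(N)$ that is holomorphic on $\HH$, and every element of $R_N$ has bounded denominators.

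\begin{Lemma}\label{field}
Let $f$ be as in Theorem~\ref{A}, and let $K$ be a number field containing $\zeta_N$ and the finitely many algebraic integers in its hypotheses. Then each $f(\gamma\tau)$ has coefficients in $K$ with bounded denominators.
\end{Lemma}

\begin{proof}
Write $f=\sum_{i=0}^s\lambda_if_i$, where the $f_i$ lie in the $K$-span of $R_N$ and $\lambda_0=1,\lambda_1,\dots,\lambda_s$ are linearly independent over $K$. All coefficients of all $f_i(\gamma\tau)$ lie in $K$. Comparing coefficients shows that, for $i\geq1$, the function $f_i$ has no pole at any cusp and vanishes at one cusp. Thus $f_i=0$ for $i\geq1$, and $f=f_0$.
\end{proof}

Fix a prime $\mathfrak p$ of $K$ above $p$. For $g\in K_{\mathfrak p}((q^{1/N}))$ with bounded coefficients, let $\|g\|_{\mathfrak p}$ be the largest absolute value of a coefficient. This norm is ultrametric and submultiplicative.

\begin{Lemma}\label{closed}
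If such a series $g$ is a limit of elements of $K_{\mathfrak p}[j]$ for $\|\cdot\|_{\mathfrak p}$, then $g\in K_{\mathfrak p}[j]$. If moreover its coefficients lie in $K$, then $g\in K[j]$.
\end{Lemma}

\begin{proof}
Since $j\in q^{-1}+\Z[[q]]$, the coefficients of a polynomial $P$ are integer linear combinations of the coefficients of $q^n$, $n\leq0$, in $P(j)$. So $\|P(j)\|_{\mathfrak p}$ is the supremum of the absolute values of the latter coefficients. This identity passes to limits.

The series $g$ involves only integer powers of $q$. Choose $P$ with $g-P(j)=O(q)$. The identity, applied to $g-P(j)$, gives $g=P(j)$. If $g$ has coefficients in $K$, so does $P$.
\end{proof}

\section{Proofs of Theorem~\ref{A} and Corollary~\ref{haupt}}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $f_1,\dots,f_r$ be the distinct functions $f(\gamma\tau)$. The group $\SL_2(\Z)$ permutes them transitively. Take $K$ as in Lemma~\ref{field}, and suppose that $\max_i\|f_i\|_{\mathfrak p}>1$ for some $\mathfrak p$. Let $c\in K$ be a coefficient attaining this maximum, and put $g_i=f_i/c$. The $g_i$ have $\mathfrak p$-integral coefficients. Write $\bar g_i$ for their reductions, with coefficients in the residue field $\mathbb F$.

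By hypothesis (1), no $\bar g_i$ contains a negative power of $q$. Each elementary symmetric function of the $g_i$ is a polynomial in $j$ with $\mathfrak p$-integral coefficients. Its reduction has no negative power of $q$, and so is constant. Each $\bar g_i$ is therefore algebraic over $\mathbb F$, and hence is a constant.

Let $I=\{i:\bar g_i\neq0\}$. This set is nonempty by the choice of $c$, and it omits the index supplied by hypothesis (2). Put $e_n=(|\mathbb F|-1)p^n$. For $i\in I$ we have $\|g_i^{e_0}-1\|_{\mathfrak p}<1$, so $g_i^{e_n}\to1$ by the binomial theorem. For $i\notin I$ we have $\|g_i\|_{\mathfrak p}<1$, so $g_i^{e_n}\to0$. Consequently, for every $m\geq1$,
$$
\sum_{i\in I}g_i^m=\lim_{n\to\infty}\sum_{i=1}^rg_i^{m+e_n}.
$$
The sums on the right lie in $K[j]$. By Lemma~\ref{closed}, so does the sum on the left. Newton's identities now show that $\prod_{i\in I}(X-g_i)$ has $\SL_2(\Z)$-invariant coefficients. Thus $\{g_i:i\in I\}$ is stable under $\SL_2(\Z)$, contrary to transitivity.

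All coefficients of the $f_i$ therefore lie in $\mathcal O_K$. It follows that $\prod_i(X-f_i)\in\mathcal O_K[j][X]$, and $f$ is integral over $\Z[j]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{haupt}]
The group $\Gamma_f$ of $f$ contains $\Gamma(N)$ with finite index. It permutes $\mathbb P^1(\Q)$, so it acts by M\"obius transformations with rational coefficients. Let $\gamma$ be as in \eqref{pole} and let $\gamma'\in\SL_2(\Z)$. If $\gamma'\infty\notin\Gamma_f\gamma\infty$, then $f(\gamma'\tau)$ contains no negative power of $q$. Otherwise $f(\gamma'\tau)=f(\gamma(r\tau+s))$ with $r,s\in\Q$ and $r>0$, and the only polar coefficient is $\alpha e(-s/w)$.

So Theorem~\ref{A} applies. The statement on CM values follows because the CM values of $j$ are algebraic integers. If $\alpha=1$ and $\beta=0$, the field in Lemma~\ref{field} can be taken cyclotomic.
\end{proof}

\part{A Szeg\H{o} Type Theorem for Automorphic Products}

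\section{Review of Horodiscs and Almost Periodic Sequences}

\subsection{Horodiscs}\label{horo}
For a nonzero column vector $v=(a,c)\in\R^2$, put
$$
H_v(\tau)=\frac{y}{|c\tau-a|^2},\qquad B_v=\{\tau\in\HH:H_v(\tau)>1\}.
$$
Then $H_{\gamma v}(\gamma\tau)=H_v(\tau)$ for $\gamma\in\SL_2(\R)$, and $B_v$ is a horodisc based at $a/c$.

Let $\Gamma$ be as in Definition~\ref{unit}. The usual decomposition of $\Gamma\backslash\HH$ into a compact part and cusp neighbourhoods \cite[Ch.~2]{I} provides a finite union $\mathcal V\subset\R^2$ of $\Gamma$-orbits with the following properties. It consists of one pair $\pm v$ for each cusp, the horodiscs $B_v$ of distinct cusps are disjoint, and the complement of their union is compact modulo $\Gamma$. Disjointness means that $|\det(v,v')|\geq1$ for $v'\neq\pm v$.

For a finite cusp $x=a/c$ with $(a,c)\in\mathcal V$, put $\rho(x)=c^{-2}$, and write $H_x$ and $B_x$ for $H_v$ and $B_v$. Distinct cusps satisfy $|x-x'|^2\geq\rho(x)\rho(x')$. Taking $x'=x+1$ gives $\rho(x)\leq1$. For $T>0$ let
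$$
\Lambda_T=\{x\in\R/\Z:\ x\text{ is a cusp and }\rho(x)\geq1/T\}.
$$
Its points are $1/T$-separated. This and a dyadic decomposition give
\begin{equation}\label{count}
|\Lambda_T|\leq T,\qquad\sum_{x\notin\Lambda_T}\rho(x)^2\leq\frac4T,
\end{equation}
where the sum is over cusps modulo $1$.

For each $R$, the pairs $(v,v')\in\mathcal V^2$ with $0<|\det(v,v')|\leq R$ form finitely many $\Gamma$-orbits. Indeed, we may fix $v$ and conjugate so that $v=(1,0)$. The horodiscs $B_{v'}$ then have diameter at least $R^{-2}$, so they are finite in number modulo the translations fixing $v$. Applying this to the cusp $\infty$ shows that the set
$$
\mathcal C=\left\{|c|:\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma\right\}
$$
has only finitely many elements in any bounded interval.

\subsection{Almost periodic sequences}\label{ap}
For a sequence $b=(b(n))_{n\geq1}$, put
$$
\|b\|^2=\limsup_{X\to\infty}\frac1X\sum_{n\leq X}|b(n)|^2.
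$$
We call $b$ \emph{almost periodic} if it is a limit, for this seminorm, of finite linear combinations of the sequences $e(-nx)$ with $x\in\R/\Z$.

Let $G$ be the compact character group of the \emph{discrete} group $\R/\Z$, with its Haar probability measure. The functions $\chi_x(h)=h(x)$ form an orthonormal basis of $L^2(G)$. Sending $e(-nx)$ to $\chi_x$ maps almost periodic sequences isometrically to $L^2(G)$. We use the same letter for a sequence and its image, and write $b=\sum_x\hat b(x)\chi_x$.

If $\Phi:\C\to\R$ is bounded and Lipschitz, then
\begin{equation}\label{weyl}
\lim_{X\to\infty}\frac1X\sum_{n\leq X}\Phi(b(n))=\int_G\Phi(b).
\end{equation}
For finite linear combinations this is Weyl's equidistribution theorem, and the general case follows by approximation.

Define $(V_db)(n)=b(n/d)$ if $d\mid n$, and $(V_db)(n)=0$ otherwise. These operators preserve almost periodicity and extend to $L^2(G)$, with
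\begin{equation}\label{Vd}
V_dV_{d'}=V_{dd'},\qquad\|V_db\|=d^{-1/2}\|b\|,\qquad\widehat{V_db}(x)=d^{-1}\hat b(dx).
\end{equation}
For $h\in G$ let $\partial_hb$ be the function $h_1\mapsto b(hh_1)-b(h_1)$. Its coefficients are $(h(x)-1)\hat b(x)$. Therefore
\begin{equation}\label{comm}
\partial_hV_d=V_d\partial_{h'}\qquad\text{whenever }(h')^d=h.
\end{equation}

\section{Preliminary Results}

\subsection{The spectrum of an automorphic unit}
Let $F$ be an automorphic unit for $\Gamma$. The function $U_F$ is bounded outside the horodiscs, and
\begin{equation}\label{cuspU}
U_F=-r(v)H_v+O(\log(2H_v))\qquad\text{on }B_v,
\end{equation}
uniformly in $v\in\mathcal V$. The real number $r(v)$ depends only on the orbit of $v$. We also write it as $r(x)$, where $x$ is the cusp of $v$.

\begin{Lemma}\label{const}
If $r$ vanishes at every cusp, then $F$ is constant.
\end{Lemma}

\begin{proof}
If $k>0$, then $U_F\to+\infty$ at the cusps, so $U_F$ attains a minimum on $\HH$. This is impossible, since its Euclidean Laplacian is $-k/(2y^2)<0$. Considering $1/F$ excludes $k<0$. If $k=0$, then $U_F$ is a bounded harmonic function on a compact Riemann surface with finitely many points removed. It is therefore constant, and so is $F$.
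\end{proof}

Write $F=C_Fq^{h_0}\exp(-\sum_{n\geq1}\varphi(n)q^n)$. By \eqref{prod},
\begin{equation}\label{mob}
\varphi(n)=\sum_{d\mid n}\frac{a(n/d)}d,\qquad a(n)=\sum_{d\mid n}\frac{\mu(d)}d\varphi(n/d).
\end{equation}

\begin{Proposition}\label{spec}
The sequences $\varphi$ and $a$ are almost periodic. We have $\hat\varphi(x)=2\pi r(x)\rho(x)$ if $x$ is a cusp, and $\hat\varphi(x)=0$ otherwise. In $L^2(G)$,
\begin{equation}\label{mobG}
a=\sum_{d\geq1}\frac{\mu(d)}dV_d\varphi,\qquad\varphi=\sum_{d\geq1}\frac1dV_da.
\end{equation}
\end{Proposition}

\begin{proof}
Let $P_T=\sum r(x)H_x$, summed over all real $x$ whose class lies in $\Lambda_T$, and put
$$
\varphi_T(n)=2\pi\sum_{x\in\Lambda_T}r(x)\rho(x)e(-nx).
$$
The expansion of the Poisson kernel,
$$
\sum_{i\in\Z}\frac y{|\tau-x-i|^2}=\pi+2\pi\operatorname{Re}\sum_{n\geq1}e(-nx)q^n,
$$
shows that $U_F+P_T$ differs from $-\operatorname{Re}\sum_n(\varphi(n)-\varphi_T(n))q^n$ by a function of $y$ alone.

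Take $y$ small. We have $H_x\leq1/y$ everywhere and $H_x\leq1$ outside $B_x$. By \eqref{cuspU},
$$
|U_F+P_T|\leq C_T\log(1/y)+C\sum_{x\bmod1\,\notin\Lambda_T}H_x\mathbf 1_{B_x},
$$
with $C$ independent of $T$. The $B_x$ are disjoint and $\int_\R H_x^2\,d\xi=\pi\rho(x)^2/(2y)$. Parseval's identity and \eqref{count} give
$$
\frac12\sum_{n\geq1}|\varphi(n)-\varphi_T(n)|^2e^{-4\pi ny}\leq\int_0^1|U_F+P_T|^2d\xi\leq2C_T^2\log^2(1/y)+\frac{4\pi C^2}{Ty}.
$$
Taking $y=1/X$ yields $\|\varphi-\varphi_T\|^2=O(1/T)$. This proves the assertions about $\varphi$.

In particular $M^2=\sup_XX^{-1}\sum_{n\leq X}|\varphi(n)|^2$ is finite. The corresponding supremum for $V_d\varphi$ is at most $M^2/d$. So the terms with $d>s$ in the second formula of \eqref{mob} contribute a sequence of norm at most $M\sum_{d>s}d^{-3/2}$. Hence $a$ is almost periodic and the first formula of \eqref{mobG} holds. The second follows by M\"obius inversion, since both series of operators converge absolutely by \eqref{Vd}.
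\end{proof}

\subsection{Differences of cusps}
The proof of the next lemma is modelled on Jarn\'{\i}k's bound for lattice points on a convex arc \cite{J}.

\begin{Lemma}\label{diff}
Fix $R\geq1$. As $T\to\infty$,
$$
\sup_{0<|u|\leq R/T}|\Lambda_T\cap(\Lambda_T+u)|=o(T).
$$
\end{Lemma}

\begin{proof}
By symmetry and separation we may assume $1/T\leq u\leq R/T$. Suppose that $x$ and $x'=x-u$ both represent points of $\Lambda_T$. Let $v=(a,c)$ and $v'=(a',c')$ be their vectors in $\mathcal V$, with $0<c,c'\leq\sqrt T$. Then $\det(v,v')=ucc'\leq R$. By Subsection~\ref{horo}, we have $(v,v')=(\gamma v_0,\gamma v_0')$, where $\gamma\in\Gamma$ and $(v_0,v_0')$ belongs to a finite list depending only on $\Gamma$ and $R$.

Fix one pair from the list and put $\Delta=\det(v_0,v_0')\geq1$. Then $cc'=\Delta/u$, so $\sqrt T/R\leq c\leq\sqrt T$. Thus $s=\log c$ lies in an interval of length $\log R$. The row $(c,c')$ is the bottom row of $\gamma$ multiplied by the matrix with columns $v_0,v_0'$. For two solutions $\gamma_1,\gamma_2$, the lower left entry of $\gamma_1\gamma_2^{-1}$ therefore has absolute value
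$$
\lambda_{12}=\frac{|c_1c_2'-c_2c_1'|}{\Delta}=\frac2u\sinh|s_1-s_2|\in\mathcal C.
$$
If $s_1=s_2$, then $\gamma_1\gamma_2^{-1}$ is a translation. So each value of $s$ accounts for a bounded number of classes $x$ modulo $1$.

Fix $M\geq1$, and suppose that three values $s_1<s_2<s_3$ satisfy $\sigma:=s_3-s_1\leq Mu$. For large $T$ we have $\sigma\leq1$. Then $\lambda_{12},\lambda_{23},\lambda_{13}$ lie in the finite set $\mathcal C\cap[0,4M]$, and
$$
0<\lambda_{13}-\lambda_{12}-\lambda_{23}\leq\frac2u(\sinh\sigma-\sigma)\leq2M^3u^2.
$$
This is impossible for large $T$, since the middle expression takes finitely many values. Hence, for large $T$, the number of values of $s$ is at most
$$
2+\frac{2\log R}{Mu}\leq2+\frac{2T\log R}M.
$$
As $M$ is arbitrary, the lemma follows.
\end{proof}

For $d\geq1$ put $\Sigma_{d,T}=\{x\in\R/\Z:dx\in\Lambda_{T/d^2}\}$, and let $\kappa=2\pi\max|r|$.

\begin{Lemma}\label{dil}
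We have $|\Sigma_{d,T}|\leq T/d$, and the part of $d^{-1}V_d\varphi$ with frequencies outside $\Sigma_{d,T}$ has norm at most $2\kappa/\sqrt T$. For fixed $R\geq1$,
\begin{equation}\label{unif}
\sup_{d\geq1}\ \sup_{0<|u|\leq R/T}|\Sigma_{d,T}\cap(\Sigma_{d,T}+u)|=o(T).
\end{equation}
\end{Lemma}

\begin{proof}
The map $x\mapsto dx$ is $d$-to-one. So \eqref{count} gives the first bound. Together with \eqref{Vd} and Proposition~\ref{spec}, it also bounds the square of the norm in question by $d^{-3}\kappa^2\cdot4d^2/T$. For each fixed $d$, the intersection in \eqref{unif} has size $o(T)$ by Lemma~\ref{diff}. For $d>d_0$ it has size at most $T/d_0$. Since $d_0$ is arbitrary, \eqref{unif} follows.
\end{proof}

\section{Proofs of Theorem~\ref{Bthm} and Corollary~\ref{szego}}

Assume the hypotheses of Theorem~\ref{Bthm}. Replacing $F$ by a positive real power, we may suppose that distinct points of $S$ are at distance at least $1$. Apply \eqref{weyl} to $a$ with $\Phi=\min(1,\operatorname{dist}(\cdot,S))$. It shows that $a\in L^2(G)$ takes values in $S$ almost everywhere. Hence, for every $h\in G$,
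\begin{equation}\label{jump}
\text{at almost every point, either }\partial_ha=0\text{ or }|\partial_ha|\geq1.
\end{equation}

\subsection{A gap principle}
Call a nonempty set $B\subset G$ \emph{admissible} if there is a prime $\ell$ such that, for all $h\in B$ and all $d$ prime to $\ell$, some $h'\in B$ satisfies $(h')^d=h$. Put
$$
\omega(B)=\sup_{h\in B}\|\partial_ha\|.
$$
Showing that small differences of a discrete valued function vanish is a familiar strategy from the idempotent theorem of Helson and Cohen (see \cite[Ch.~3]{R}). The use of Cauchy--Schwarz in Step~3 below is the Hal\'asz--Montgomery device.

\begin{Proposition}\label{gap}
There is $\omega_0>0$ such that every admissible $B$ with $\omega(B)<\omega_0$ has $\omega(B)=0$.
\end{Proposition}

\begin{proof}
Suppose instead that $0<\omega(B)\to0$ along a sequence of admissible sets. For each of them choose $h\in B$ with $\|\partial_ha\|\geq\omega(B)/2$, and put
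$$
D=\partial_ha,\qquad\delta=\|D\|^2.
$$
Then $0<\delta\to0$. The constants below do not depend on $B$, on its prime $\ell$, or on $h$.

\smallskip
\emph{Step 1. For every $\varepsilon>0$ there are $s,C\geq1$ such that, with $T=C/\delta$, the part of $D$ with frequencies outside
$$
\Sigma=\bigcup_{d\leq s}\bigl(\Sigma_{d,T}\cup\Sigma_{d\ell,T}\bigr)
$$
has norm at most $\varepsilon\sqrt\delta$.}

Let $g=\varphi-\ell^{-1}V_\ell\varphi$. By \eqref{mobG},
\begin{equation}\label{ag}
a=\sum_{\ell\nmid d}\frac{\mu(d)}dV_dg,\qquad g=\sum_{\ell\nmid d}\frac1dV_da.
\end{equation}
The second formula, admissibility, \eqref{Vd} and \eqref{comm} give
$$
\sup_{h'\in B}\|\partial_{h'}g\|\leq\zeta(3/2)\,\omega(B)\leq6\sqrt\delta.
$$
Now apply $\partial_h$ to the first formula of \eqref{ag}. In the same way, the terms with $d>s$ have total norm at most $6\sqrt\delta\sum_{d>s}d^{-3/2}\leq12\sqrt{\delta/s}$. The remaining terms are at most $2s$ functions $\pm\partial_h(m^{-1}V_m\varphi)$, with $m=d$ or $m=d\ell$ and $d\leq s$. By Lemma~\ref{dil}, their parts outside $\Sigma$ have total norm at most $8s\kappa\sqrt{\delta/C}$. Choose first $s$ and then $C$ large enough.

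\smallskip
\emph{Step 2. There is $\theta>0$ such that $|\hat D(x)|\geq\theta\delta$ for at least $1/(2\delta)$ values of $x$.}

By \eqref{jump}, the set where $D\neq0$ has measure at most $\delta$, and
\begin{equation}\label{sup}
|\hat D(x)|\leq\int_G|D|\leq\delta\qquad\text{for all }x.
\end{equation}
Step~1 with $\varepsilon=1/2$ gives a set of at most $C_0/\delta$ frequencies on which $\sum|\hat D(x)|^2\geq3\delta/4$. Put $\theta=1/(2\sqrt{C_0})$. The frequencies in this set with $|\hat D(x)|<\theta\delta$ contribute at most $\delta/4$. The others contribute at least $\delta/2$, and by \eqref{sup} there are at least $1/(2\delta)$ of them.

\smallskip
\emph{Step 3. The contradiction.}

Take $s$, $C$ and $T$ from Step~1 with $\varepsilon=\theta/2$, and fix an integer $L>(4s/\theta)^2$. For small $\delta$, averaging over the arcs of length $2L\delta$ in $\R/\Z$ shows that one of them contains $L$ distinct frequencies $x_1,\dots,x_L$ from Step~2. Choose $z_i\in\C$ with $|z_i|=1$ and $z_i\hat D(x_i)=|\hat D(x_i)|$, and put $P=\sum_iz_i\overline{\chi_{x_i}}$. The function $PD$ vanishes outside a set of measure at most $\delta$. Therefore
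\begin{equation}\label{lower}
L\theta\delta\leq\int_GPD\leq\sqrt\delta\,\|PD\|.
\end{equation}

Partition the frequencies so that $D=D_0+D_1+\dots+D_{2s}$, where $\|D_0\|\leq\theta\sqrt\delta/2$ and each $D_j$ with $j\geq1$ has its frequencies in a single set $\Sigma_{m,T}$. Then $\|PD_0\|\leq L\theta\sqrt\delta/2$. For $j\geq1$, expanding the square and using \eqref{sup} gives
$$
\|PD_j\|^2\leq L\|D_j\|^2+\delta^2\sum_{i\neq i'}\bigl|\Sigma_{m,T}\cap(\Sigma_{m,T}+x_i-x_{i'})\bigr|.
$$
Each $x_i-x_{i'}$ has a representative $u$ with $0<|u|\leq2LC/T$. By \eqref{unif}, the right side is at most $(L+o(1))\delta$. Substituting these bounds in \eqref{lower} gives
$$
L\theta\leq\frac{L\theta}2+2s\sqrt L+o(1),
$$
which contradicts the choice of $L$.
\end{proof}

\begin{Proposition}\label{support}
There is $N\geq1$ such that $\hat a(x)=0$ unless $Nx=0$ in $\R/\Z$.
\end{Proposition}

\begin{proof}
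Let $x_0$ be irrational. Choose a $\Q$-linear map $\psi:\R\to\R$ with $\psi(1)=0$ and $\psi(x_0)=1$. The characters $x\mapsto e(t\psi(x))$ with $|t|\leq t_0$ form an admissible set $B$, and
$$
\omega(B)^2\leq\sum_x|\hat a(x)|^2\min\bigl(2,\,2\pi t_0|\psi(x)|\bigr)^2.
$$
This tends to $0$ with $t_0$. By Proposition~\ref{gap}, $\omega(B)=0$ for some $t_0>0$. Then $(e(t)-1)\hat a(x_0)=0$ for $|t|\leq t_0$, so $\hat a(x_0)=0$.

Next fix a projection of abelian groups $\R/\Z\to\Q/\Z=\bigoplus_\ell\Q_\ell/\Z_\ell$, and write $x_\ell$ for the $\ell$-component of the image of $x$. For $j\geq0$, the characters $x\mapsto e(zx_\ell)$ with $z\in\ell^j\Z_\ell$ form an admissible set $B_{\ell,j}$, and
$$
\omega(B_{\ell,j})^2\leq4\sum_{\ell^jx_\ell\neq0}|\hat a(x)|^2.
$$
By dominated convergence, this tends to $0$ as $j\to\infty$ with $\ell$ fixed, and also as $\ell\to\infty$ with $j=0$. Proposition~\ref{gap} thus gives integers $j(\ell)\geq0$, almost all zero, with $\omega(B_{\ell,j(\ell)})=0$. This forces $\ell^{j(\ell)}x_\ell=0$ whenever $\hat a(x)\neq0$. Take $N=\prod_\ell\ell^{j(\ell)}$.
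\end{proof}

\subsection{Proof of Theorem~\ref{Bthm}}
By \eqref{mobG}, we have $\hat\varphi(x)=\sum_dd^{-2}\hat a(dx)$. Proposition~\ref{support} shows that $\hat\varphi$ vanishes at irrational points. Let $m/n$ be a reduced fraction with $n>0$, and put $g=\gcd(n,N)$. Only the multiples $d$ of $n/g$ contribute, and so
\begin{equation}\label{Theta}
\Theta(m,n):=n^2\hat\varphi(m/n)=g^2\sum_{i\geq1}\frac{\hat a(im/g)}{i^2}.
\end{equation}
Thus $\Theta(m,n)$ depends only on $\gcd(n,N)$ and on $m$ modulo $N$. If $m/n$ is a cusp whose vector in $\mathcal V$ is $t\cdot(m,n)$, then Proposition~\ref{spec} gives
\begin{equation}\label{Theta2}
\Theta(m,n)=2\pi r(m/n)\,t^{-2}.
\end{equation}

\emph{Commensurability.} By Lemma~\ref{const} there is an orbit $\Gamma v_0\subset\mathcal V$ on which $r\neq0$. Its finite cusps lie in the support of $\hat\varphi$, so they are rational. Hence $\Gamma$ permutes an infinite subset of $\mathbb P^1(\Q)$, and each $\gamma\in\Gamma$ is a real multiple of a rational matrix. Since $\det\gamma=1$, the map $X\mapsto\gamma X\gamma^{\mathsf T}$ preserves the rational symmetric matrices.

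By \eqref{Theta} and \eqref{Theta2}, every $v\in\Gamma v_0$ is $t$ times a primitive integer vector, where $t^2$ belongs to a finite set. (The cusp $\infty$ adds at most one value.) Let $t_0$ be the factor belonging to $v_0$. The matrices $t_0^{-2}vv^{\mathsf T}$ form the orbit of a rational matrix, so the finitely many numbers $t^2/t_0^2$ are rational. These matrices therefore have bounded denominators. They generate a $\Gamma$-invariant lattice in the space of rational symmetric matrices, and it has full rank because the orbit contains three pairwise nonproportional vectors.

The stabilizer of this lattice in $\SL_2(\R)$ is discrete. It contains both $\Gamma$ and a principal congruence subgroup, each of which has finite covolume and hence finite index in it. So $\Gamma$ is commensurable with $\SL_2(\Z)$. In particular, its set of cusps is $\mathbb P^1(\Q)$.

\emph{Evenness.} Let $m/n$ be reduced with $m\neq0$ and $n>0$. Choose a multiple $b$ of $N$ such that
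$$
\begin{pmatrix}1&0\\b&1\end{pmatrix}\in\Gamma,\qquad n'=n+bm<0.
$$
This matrix sends $t\cdot(m,n)$ to $-t\cdot(-m,-n')$. By \eqref{Theta2} and then \eqref{Theta},
$$
\Theta(m,n)=\Theta(-m,-n')=\Theta(-m,n).
$$
So $\hat\varphi$ is even, and it is real by Proposition~\ref{spec}. By \eqref{mobG}, the same is true of $\hat a$. Hence
$$
a_0(n)=\sum_{Nx=0}\hat a(x)e(-nx)
$$
is a real even function on $\Z/N\Z$, and $\|a-a_0\|=0$.

\emph{Equality for every $n$.} Put
\begin{equation}\label{F0}
F_0(\tau)=\eta(N\tau)^{a_0(0)}\prod_{0<i<N}E_{N,i}(\tau)^{a_0(i)/2}.
\end{equation}
Since $a_0$ is even, the exponents of $F_0$ are the $a_0(n)$. Up to a constant, $E_{N,i}$ is the Siegel function $g_{(i/N,0)}(N\tau)$, a power of which is a modular unit for $\Gamma_1(N)$ \cite[Ch.~2]{KL}. So $F/F_0$ is an automorphic unit for the lattice $\Gamma\cap\pm\Gamma_1(N)$, and its sequence of exponents has norm zero.

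Proposition~\ref{spec}, applied to $F/F_0$, shows that its function $r$ vanishes at all finite cusps. Every orbit of cusps contains a finite one, so $F/F_0$ is constant by Lemma~\ref{const}. Therefore $a(n)=a_0(n)$ for all $n\geq1$. \qed

\subsection{Proof of Corollary~\ref{szego}}
The exponents of a product of the stated kind are periodic, so they take finitely many values. Conversely, suppose that the exponents of a nonconstant automorphic unit $F$ lie in a finite set $S$. Then Theorem~\ref{Bthm} applies, and its proof shows that $F$ is a constant multiple of \eqref{F0}. \qed

\end{document}
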